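\documentclass[11pt]{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\title{Hitting all maximal cliques in perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_C(G)$ be the least number of vertices needed to meet every maximal clique of $G$ that has at least two vertices. Half of the vertices suffice in chordal graphs and comparability graphs, and two thirds suffice in complements of comparability graphs. We show that no fraction smaller than $1$ suffices for all perfect graphs: an iterated random construction gives perfect graphs on $n$ vertices with $\tau_C(G)\geq n-O\left(\frac{n\log\log n}{\log n}\right)$. This is best possible up to the factor $\log\log n$, as we also prove that $\tau_C(G)\leq n-\Omega\left(\frac{n}{\log n}\right)$ for every graph with no odd hole. It follows that the largest clique chromatic number of an $n$-vertex perfect graph is $(\log n)^{\Theta(1)}$.
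\end{abstract}

\section{Introduction}
\subsection{Background}

Graphs in this paper are finite and simple.

\begin{definition}
A \textit{clique transversal} of a graph $G$ is a set of vertices that meets every maximal clique with at least two vertices. The size of a smallest clique transversal is denoted by $\tau_C(G)$. A set $S\subseteq V(G)$ is \textit{free} if its complement is a clique transversal. We write
\[
\phi(G)\coloneqq |V(G)|-\tau_C(G)
\]
for the size of a largest free set.
\end{definition}

\begin{definition}
The \textit{clique chromatic number} $\chi_C(G)$ is the least number of free sets that partition $V(G)$.
\end{definition}

Erd\H{o}s, Gallai, and Tuza \cite{egt} asked how large $\tau_C(G)$ can be for a graph on $n$ vertices. For unrestricted graphs the answer is $n-\Theta(\sqrt{n\log n})$, by the triangle-free graphs of Kim \cite{kim} and the bound $\chi_C(G)=O(\sqrt{n/\log n})$ of Joret, Micek, Reed, and Smid \cite{jmrs}. The extremal examples have no large cliques and no large independent sets, so they are far from perfect.

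The classical families of perfect graphs behave very differently. Aigner and Andreae \cite{aa} proved that $\tau_C(G)\leq n/2$ for chordal graphs (see also \cite{tuza}), and the same bound holds for comparability graphs. Lonc and Rival \cite{lr} asked about complements of comparability graphs, where a clique transversal is a subset of a poset meeting all nontrivial maximal antichains. Duffus, Sands, Sauer, and Woodrow \cite{dssw} showed that $n/2$ is not enough there. The right fraction is at least $8/15$ by an example of Maltby \cite{maltby}, and at most $2/3$ by a theorem of Duffus, Kierstead, and Trotter \cite{dkt}. Andreae, Schughart, and Tuza \cite{ast} studied the bound $n/2$ for line graphs and their complements. These papers, written between 1986 and 1992, leave the general case open, and it is our subject here.

\begin{question}\label{q-main}
Is there a constant $\lambda<1$ such that $\tau_C(G)\leq\lambda n$ for every perfect graph $G$ on $n$ vertices? If not, how large can $\tau_C(G)$ be?
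\end{question}

Two remarks help to place the question.

\begin{remark}
The value $\lambda=1/2$ fails for a well-known small graph (see \cite{bggps}). Take a $9$-cycle and add a triangle on three evenly spaced vertices. This graph is perfect, and all nine edges of the cycle are maximal cliques, so $\tau_C\geq 5$.
\end{remark}

\begin{remark}\label{remark-leaves}
Since $\phi(G)\geq n/\chi_C(G)$, a constant bound on $\chi_C$ gives a constant $\lambda<1$. The converse fails. Attaching a leaf to every vertex of a graph preserves perfection and does not decrease $\chi_C$, but the leaves form a free set containing half of the vertices.
\end{remark}

Much of the later work concerns $\chi_C$, following the question in \cite{dssw} of whether it is bounded on perfect graphs. Two colors suffice for claw-free perfect graphs (Bacs\'o, Gravier, Gy\'arf\'as, Preissmann, and Seb\H{o} \cite{bggps}), for perfect graphs with no balanced skew partition (Penev \cite{penev}), and for almost all perfect graphs (McDiarmid and Yolov \cite{my}). All of these graphs therefore satisfy $\tau_C(G)\leq n/2$. In 2016, Charbit, Penev, Thomass\'e, and Trotignon \cite{cptt} showed that $\chi_C$ is unbounded on perfect graphs. Theirs is the closest earlier result to ours. It closes one route to a positive answer to Question~\ref{q-main}, but by Remark~\ref{remark-leaves} it does not give a negative one. In the other direction, we know of no upper bound on $\tau_C$ or $\chi_C$ for all perfect graphs that improves on the order of the general bounds from \cite{jmrs}.

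\subsection{Results and organization}

Our main theorem answers the first part of Question~\ref{q-main} in the negative.

\begin{theorem}\label{thm-construction}
For every sufficiently large $n$, there is a perfect graph $G$ on $n$ vertices with
\[
\tau_C(G)\geq n-O\left(\frac{n\log\log n}{\log n}\right).
\]
\end{theorem}

The construction grows out of an idea of Cooper and Hollars \cite{ch}, who built on Alon's random hypergraphs \cite{alon}. To make maximal independent sets hard to hit, they place random edges between a fixed independent set and a join of many copies of one graph. Each copy is an independent chance to defeat a proposed transversal, and there are enough copies to pay for a union bound over all proposals. In the complement, this amounts to attaching many mutually non-adjacent pieces to one clique at random.

We choose the random edges so that this step can be repeated. If a free set contains many vertices of the old clique, then it must miss almost all of the new vertices. At the same time, the step creates cliques that mix old and new vertices, and the next step is applied to those. To keep the graph perfect, we glue cobipartite graphs along cliques, as was done in \cite{cptt}.

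Our second theorem shows that the construction is close to optimal, even in a larger class of graphs.

\begin{theorem}\label{thm-upper}
Let $G$ be a graph on $n$ vertices with no odd hole and with maximum degree $\Delta\geq 1$. Then
\[
\tau_C(G)\leq n-\frac{n}{300\log_2(2\Delta)}.
\]
\end{theorem}

Thus the maximum of $\tau_C(G)$ over perfect graphs on $n$ vertices is
\[
n-\frac{n}{(\log n)^{1+o(1)}}.
\]
A factor of $\log\log n$ remains between our two bounds on the second term. The theorems also show how quickly the clique chromatic number can grow.

\begin{corollary}\label{cor-coloring}
The maximum of $\chi_C(G)$ over perfect graphs on $n$ vertices is $\Omega\left(\frac{\log n}{\log\log n}\right)$ and $O(\log^2 n)$. The upper bound holds for all graphs with no odd hole.
\end{corollary}

Section~\ref{sec-preliminaries} collects the standard tools. Section~\ref{sec-attachments} analyzes one step of the construction, and Section~\ref{sec-mainproof} iterates it to prove Theorem~\ref{thm-construction}. Section~\ref{sec-parity} studies vertex partitions that control the parity of induced paths. These are used in Section~\ref{sec-oddhole} to prove Theorem~\ref{thm-upper} and Corollary~\ref{cor-coloring}. Open questions appear in Section~\ref{sec-questions}.

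\section{Preliminaries}\label{sec-preliminaries}

A graph is \textit{perfect} if the chromatic number equals the clique number in each of its induced subgraphs. The \textit{length} of a path or cycle is its number of edges. An \textit{odd hole} is an induced cycle of odd length at least $5$, so perfect graphs have no odd holes. A graph is \textit{cobipartite} if its vertex set is the union of two cliques.

\begin{definition}
A \textit{blow-up} of $G$ is obtained by replacing each vertex by a nonempty independent set of \textit{copies}. Copies of $v$ and $w$ are adjacent exactly when $v$ and $w$ are adjacent.
\end{definition}

We need three classical facts; see \cite{golumbic}, and \cite{lovasz} for the last one.

\begin{proposition}\label{prop-perfect}
The following graphs are perfect:
\begin{enumerate}
\item every cobipartite graph;
\item the union of two perfect graphs whose common vertices form a clique in both;
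\item every blow-up of a perfect graph.
\end{enumerate}
\end{proposition}

\begin{observation}\label{obs-blowup}
Let $S'$ be a free set in a blow-up of $G$, and let $S$ be the set of vertices of $G$ that have a copy in $S'$. Then $S$ is free in $G$. Indeed, choosing one copy of each vertex of a maximal clique of $G$ gives a maximal clique of the blow-up.
\end{observation}

\begin{observation}\label{obs-induced}
A set that is free in an induced subgraph of $G$ is free in $G$, because a maximal clique of $G$ that lies in the subgraph is also maximal there.
\end{observation}

We use Hoeffding's inequality for sampling without replacement.

\begin{theorem}[Hoeffding {\cite[Section 6]{hoeffding}}]\label{thm-hoeffding}
Let $X$ be a subset of a finite set $K$, and let $U$ be a uniformly random $m$-element subset of $K$. Then for every $t>0$,
\[
\pr\left[|X\cap U|\leq \frac{m|X|}{|K|}-t\right]\leq\exp\left(-\frac{2t^2}{m}\right).
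\]
\end{theorem}

We write $[m]=\{1,\dots,m\}$. Logarithms without a subscript are natural, and all congruences are modulo $2$.

\section{A random attachment construction}\label{sec-attachments}

This section treats a single step of the construction. Fix integers
\[
L\geq 4,\qquad 1\leq \ell<L,\qquad u\geq L^6,\qquad s=L^4u,
\]
and let $K$ be a clique with $\ell s$ vertices.

\begin{definition}\label{def-attachment}
Let $Z$ be a clique on new vertices, partitioned into \textit{blocks} $Z_1,\dots,Z_L$ of size $u$. A \textit{split pair} is a pair of vertices from different blocks. An \textit{attachment} of $Z$ to $K$ is specified by
\begin{itemize}
\item disjoint sets $K_1,\dots,K_L\subseteq K$, each of size $\ell u$, and
\item an injection $\psi$ from $R\coloneqq K\setminus(K_1\cup\dots\cup K_L)$ to the set of split pairs.
\end{itemize}
The neighborhood in $Z$ of a vertex $v\in K$ is $Z_b$ if $v\in K_b$, and is $\psi(v)$ if $v\in R$.
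\end{definition}

The two kinds of vertices of $K$ have different jobs. Each $v\in R$ gives a maximal clique $\{v\}\cup\psi(v)$ of the graph on $K\cup Z$, and these triangles restrict free sets. The sets $K_b\cup Z_b$ are cliques of size $(\ell+1)u$, and they receive the next round of attachments.

\begin{definition}
An attachment is \textit{good} for a set $X\subseteq K$ if both of the following hold, and \textit{bad} for $X$ otherwise.
\begin{enumerate}
\item[(a)] For every $b\in[L]$, we have $\dfrac{|X\cap K_b|}{u}\geq\dfrac{|X|}{s}-\dfrac1L$.
\item[(b)] If $|X|\geq s$, then for every $Y\subseteq Z$ with $|Y|\geq 2u$ there is some $v\in X\cap R$ with $\psi(v)\subseteq Y$.
\end{enumerate}
\end{definition}

No single attachment is good for every $X$, since $X$ may be chosen to avoid $K_1$. The next lemma says that with enough attachments, no $X$ can spoil more than a small fraction of them. It will be important that their number does not depend on $u$.

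\begin{lemma}\label{lemma-attachments}
There is a list of $D\coloneqq L^{10}$ attachments to $K$ such that, for every $X\subseteq K$, at most $D/L$ of them are bad for $X$.
\end{lemma}

\begin{proof}
Generate a random attachment as follows. Choose $(K_1,\dots,K_L)$ uniformly among all sequences of disjoint $\ell u$-element subsets of $K$. Then go through $R$ in a fixed order, and give each vertex a uniformly random split pair that has not been used yet. There are at least $u^2$ split pairs, and
\begin{equation}\label{eq-K}
|K|\leq L^5u\leq u^2/2,
\end{equation}
so the supply does not run out.

Fix $X\subseteq K$. Each $K_b$ is a uniformly random $\ell u$-element subset of $K$, so $\E|X\cap K_b|=u|X|/s$. By Theorem~\ref{thm-hoeffding} with $t=u/L$, condition (a) fails with probability at most
\[
L\exp\left(-\frac{2u}{\ell L^2}\right)\leq L\exp\left(-\frac{2u}{L^3}\right).
\]

For condition (b), assume $|X|\geq s$ and condition on $K_1,\dots,K_L$. Then
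\[
|X\cap R|\geq s-L^2u\geq s/2.
\]
Fix $Y\subseteq Z$ with $|Y|\geq 2u$. Every vertex of $Y$ forms a split pair with at least $u$ other vertices of $Y$, so $Y$ contains at least $u^2$ split pairs. By \eqref{eq-K}, at least $u^2/2$ of these are unused at any moment. There are at most $L^2u^2/2$ split pairs in total. Hence each $v\in X\cap R$ receives a pair inside $Y$ with probability at least $L^{-2}$, whatever the earlier choices were. A union bound over $Y$ shows that (b) fails with probability at most
\[
2^{Lu}\left(1-L^{-2}\right)^{s/2}\leq\exp\left(Lu-\frac{L^2u}{2}\right)\leq\exp(-Lu).
\]
By Appendix Fact~\ref{fact1}, the random attachment is bad for $X$ with probability at most $\exp(-u/L^3)$.

Now sample $D$ attachments independently. The probability that at least $D/L=L^9$ of them are bad for $X$ is at most $2^D\exp(-L^6u)$. There are at most $2^{L^5u}$ choices of $X$, and
\[
2^{L^5u}\,2^D\exp(-L^6u)<1
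\]
by Appendix Fact~\ref{fact2}. So some outcome works for all $X$ at once.
\end{proof}

\section{Proof of Theorem~\ref{thm-construction}}\label{sec-mainproof}

We first outline the argument. We build a graph with $L$ levels by applying Lemma~\ref{lemma-attachments} repeatedly. The cliques that receive attachments are called bags, and they form a rooted tree. Given a free set $S$, we walk down this tree at random and track a normalized count of the vertices of $S$ in the current bag.

By condition (a), this count is nearly preserved at each step, and it grows by the density of $S$ in the newest block. By condition (b), once the count reaches $1$, new blocks have density only $O(1/L)$ on average. So the densities of $S$ on the $L$ levels have a bounded sum. A blow-up then gives all levels the same size.

\begin{proof}[Proof of Theorem~\ref{thm-construction}]
Let $L\geq4$ be an integer, and put
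\[
s_\ell=L^{4(L-\ell)+6}\qquad\text{for }\ell\in[L].
\]
Start with a clique of size $s_1$. It is the only \textit{bag} of level $1$, and we also regard it as the block of that bag.

Suppose that $\ell<L$, and that the bags of level $\ell$ have been defined and are cliques of size $\ell s_\ell$. To each such bag $K$, add the $D=L^{10}$ attachments from Lemma~\ref{lemma-attachments}, with $u=s_{\ell+1}$ and $s=s_\ell$. Every attachment uses its own new clique $Z$, and we add no edges beyond those in Definition~\ref{def-attachment}. The $DL=L^{11}$ resulting cliques $K_b\cup Z_b$ are the \textit{children} of $K$. They are bags of level $\ell+1$, and each has size $(\ell+1)s_{\ell+1}$. The \textit{block} of the bag $K_b\cup Z_b$ is $Z_b$.

Let $G_0$ be the graph obtained when level $L$ is reached. The blocks of level $\ell$ are disjoint, and we write $V_\ell$ for their union. Then $V_1,\dots,V_L$ partition $V(G_0)$, and
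\begin{equation}\label{eq-levels}
|V_\ell|=L^{11(\ell-1)}s_\ell=L^{4L+7\ell-5}.
\end{equation}

\begin{claim}\label{claim-perfect}
$G_0$ is perfect.
\end{claim}

Add the attachments one at a time. Each addition takes the union of the current graph with a cobipartite graph on $K\cup Z$, and the two graphs share only the clique $K$. So Proposition~\ref{prop-perfect} applies. \hfill$\blacksquare$

\begin{claim}\label{claim-triangles}
For every attachment and every $v\in R$, the triangle $\{v\}\cup\psi(v)$ is a maximal clique of $G_0$.
\end{claim}

Write $\psi(v)=\{z,z'\}$. When $Z$ is added, the only common neighbor of $z$ and $z'$ outside $Z$ is $v$, because $\psi$ is injective and $z,z'$ lie in different blocks. Also, $v$ has no third neighbor in $Z$. So the triangle is maximal at that time.

A vertex added later can be adjacent to both $z$ and $z'$ only if it belongs to a clique attached to a bag containing both. Every bag containing $z$ is equal to, or descended from, the bag whose block contains $z$, and likewise for $z'$. These two bags are distinct and have the same level. Hence no bag contains both vertices. \hfill$\blacksquare$

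\begin{claim}\label{claim-sum}
Every free set $S$ of $G_0$ satisfies $\displaystyle\sum_{\ell=1}^L\frac{|S\cap V_\ell|}{|V_\ell|}\leq 8$.
\end{claim}

For a bag $K$ of level $\ell$, let $x(K)\in[0,1]$ be the proportion of its block that lies in $S$, and define
\[
\Phi(K)=\min\left(2,\frac{|S\cap K|}{s_\ell}\right).
\]
Fix a bag $K$ of level $\ell<L$, and put $X=S\cap K$, $s=s_\ell$, and $u=s_{\ell+1}$. For a child $K'$ of $K$, let
\[
\delta(K')=x(K')+\Phi(K)-\Phi(K').
\]
We show that the average of $\delta$ over the children of $K$ is at most $6/L$.

Consider an attachment that is good for $X$. By (a), each of its $L$ children $K'$ satisfies
\begin{equation}\label{eq-step}
\frac{|S\cap K'|}{u}\geq\frac{|X|}{s}-\frac1L+x(K').
\end{equation}
If $|X|<s$, then $\Phi(K)=|X|/s$ and the right side of \eqref{eq-step} is less than $2$. So $\Phi(K')$ is at least the right side, which gives $\delta(K')\leq 1/L$.

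If $|X|\geq s$, then $|S\cap Z|<2u$. Otherwise (b) and Claim~\ref{claim-triangles} would give a maximal triangle inside $S$. Hence $x(K')$ has average less than $2/L$ over these $L$ children. Moreover, \eqref{eq-step} gives $\Phi(K')\geq\Phi(K)-1/L$.

In both cases, $\delta$ has average at most $3/L$ over the children coming from a good attachment. At most a $1/L$ fraction of the attachments are bad for $X$, and $\delta\leq3$ always. So the overall average is at most $6/L$.

Let $K^{(1)}$ be the bag of level $1$, and let $K^{(\ell+1)}$ be a uniformly random child of $K^{(\ell)}$. Then $K^{(\ell)}$ is uniform among the bags of level $\ell$, so $\E[x(K^{(\ell)})]=|S\cap V_\ell|/|V_\ell|$. Since $x(K^{(1)})=\Phi(K^{(1)})$, telescoping gives
\[
\sum_{\ell=1}^L\E\big[x(K^{(\ell)})\big]
=\E\big[\Phi(K^{(L)})\big]+\sum_{\ell=2}^L\E\big[\delta(K^{(\ell)})\big]
\leq 2+(L-1)\frac6L\leq8.
\]
\hfill$\blacksquare$

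Put $N=|V_L|=L^{11L-5}$. By \eqref{eq-levels}, each $|V_\ell|$ divides $N$. Let $G_1$ be the blow-up of $G_0$ in which every vertex of $V_\ell$ has $N/|V_\ell|$ copies. It has $n_1=LN=L^{11L-4}$ vertices. By Observation~\ref{obs-blowup} and Claim~\ref{claim-sum},
\[
\phi(G_1)\leq 8N=\frac{8n_1}{L}.
\]

Finally, given a large $n$, let $L$ be the largest integer with $L^{11L}\leq n$. Then $L=(1+o(1))\frac{\log n}{11\log\log n}$ and $n_1\leq n$. Let $G$ be an $n$-vertex blow-up of $G_1$ in which every vertex has $\lfloor n/n_1\rfloor$ or $\lceil n/n_1\rceil$ copies. By Claim~\ref{claim-perfect} and Proposition~\ref{prop-perfect}, $G$ is perfect. By Observation~\ref{obs-blowup},
\[
n-\tau_C(G)=\phi(G)\leq\left\lceil\frac{n}{n_1}\right\rceil\phi(G_1)\leq\frac{16n}{L}=O\left(\frac{n\log\log n}{\log n}\right).\qedhere
\]
\end{proof}

\section{Parity partitions}\label{sec-parity}

We now prepare for the upper bound. In a \textit{parity graph} (see Burlet and Uhry \cite{bu}), all induced paths between two given vertices have the same parity. We need a version of this condition for classes of vertices. When a vertex partition is fixed, $\cl(v)$ denotes the class containing $v$.

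\begin{definition}\label{def-parity}
A partition of $V(H)$ is a \textit{parity partition} if for every two distinct classes $p,q$ there is a number $\pi(p,q)=\pi(q,p)\in\{0,1\}$ with the following property. Every induced path of $H$ with one end in $p$, the other end in $q$, and no interior vertex in $p\cup q$ has length congruent to $\pi(p,q)$. We also put $\pi(p,p)=0$.
\end{definition}

In particular, an edge between distinct classes $p$ and $q$ forces $\pi(p,q)=1$. The goal of this section is the following statement.

\begin{proposition}\label{prop-parity}
Let $H$ be a graph with a parity partition. There is a set $S\subseteq V(H)$ with $|S|\geq|V(H)|/26$ such that no clique that is contained in $S$ and meets at least two classes is maximal in $H$.
\end{proposition}

Fix $H$ and its parity partition. Call a path \textit{straight} if it is induced and consecutive vertices always lie in different classes. For such paths, the condition on interior vertices can be dropped.

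\begin{lemma}\label{lemma-straight}
If $v_0v_1\dots v_m$ is a straight path, then $m\equiv\pi(\cl(v_0),\cl(v_m))$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\geq1$, $p=\cl(v_0)$, and $q=\cl(v_m)$.

Suppose that $p=q$. Then $r=\cl(v_1)$ differs from $p$, and the edge $v_0v_1$ shows that $\pi(r,p)=1$. By induction $m-1$ is odd, so $m$ is even.

Suppose that $p\neq q$. If no interior vertex lies in $p\cup q$, we apply Definition~\ref{def-parity}. Otherwise, by symmetry, some interior vertex $v_i$ lies in $p$. By induction, $i\equiv0$ and $m-i\equiv\pi(p,q)$.
\end{proof}

Let $P=v_0\dots v_m$ be a straight path, and let $z\notin V(P)$ be a neighbor of $v_m$ with $\cl(z)\neq\cl(v_m)$. The \textit{first neighbor} of $z$ on $P$ is the neighbor $v_j$ with $j$ smallest. We say that $z$ is \textit{blocked} by $P$ if $\cl(v_j)=\cl(z)$. If $z$ is not blocked, then $v_0\dots v_jz$ is a straight path. The next lemma shows that blocking affects few classes, however long $P$ is.

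\begin{lemma}\label{lemma-blocked}
The vertices blocked by a straight path lie in at most three classes.
\end{lemma}

\begin{proof}
Let $P=v_0\dots v_m$ be straight and let $p=\cl(v_m)$. Suppose that $P$ blocks vertices $z_1,\dots,z_4$ in distinct classes $q_1,\dots,q_4$. None of these classes is $p$. Let $v_{j_a}\in q_a$ be the first neighbor of $z_a$ on $P$, labeled so that $j_1<j_2<j_3<j_4<m$.

The edge $z_av_m$ gives $\pi(q_a,p)=1$, so $m-j_a$ is odd by Lemma~\ref{lemma-straight}. Thus $j_1,\dots,j_4$ have the same parity. Applying the lemma to the subpaths between the vertices $v_{j_a}$ gives $\pi(q_a,q_b)=0$ for all $a,b$. In particular, $z_1,\dots,z_4$ are pairwise non-adjacent.

Let $i<j_2$ be the largest index with $v_i\notin p\cup q_2$. It exists because $j_1$ is such an index. Put $r=\cl(v_i)$, and choose $a\in\{3,4\}$ with $q_a\neq r$. Consider the path
\[
v_i\,v_{i+1}\dots v_{j_2}\,z_2\,v_m\,z_a.
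\]
This path is induced, for the following reasons.
\begin{itemize}
\item The first neighbor of $z_2$ on $P$ is $v_{j_2}$.
\item The vertex $v_m$ has no neighbor among $v_i,\dots,v_{j_2}$, since $j_2\leq m-2$.
\item The vertex $z_a$ has no neighbor among $v_i,\dots,v_{j_2}$, since $j_a>j_2$, and it is not adjacent to $z_2$.
\end{itemize}
Its interior lies in $p\cup q_2$, while its ends lie in two other distinct classes $r$ and $q_a$. So Definition~\ref{def-parity} gives $\pi(r,q_a)\equiv j_2-i+3$. But Lemma~\ref{lemma-straight}, applied to $v_i\dots v_{j_a}$, gives $\pi(r,q_a)\equiv j_a-i\equiv j_2-i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-parity}]
We first partition $V(H)$ into sets $C_1,C_2,\dots$. Put $H_1=H$. While $H_t$ has a vertex, choose one such vertex $w_t$. Let $C_t$ be the set of vertices that can be reached from $w_t$ by a straight path in $H_t$, including $w_t$ itself, and put $H_{t+1}=H_t-C_t$. Each $H_t$ is an induced subgraph, so its straight paths are straight in $H$.

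For $y\in C_t$, fix a shortest straight path $P_y$ from $w_t$ to $y$ in $H_t$, and let $d(y)$ be its length. If $d(y)\geq1$, let $y^-$ be the neighbor of $y$ on $P_y$. Let $F(y)$ consist of the classes of the vertices blocked by $P_y$, together with $\cl(y^-)$ when $y^-$ exists. Then $\cl(y)\notin F(y)$, and $|F(y)|\leq4$ by Lemma~\ref{lemma-blocked}.

Select each class independently with probability $1/5$. Keep a vertex $y$ if $\cl(y)$ is selected and no class in $F(y)$ is selected. Each vertex is kept with probability at least $\frac15\left(\frac45\right)^4>\frac1{13}$. Fix an outcome in which at least $|V(H)|/13$ vertices are kept. Among them, choose a set $S$ of size at least $|V(H)|/26$ on which the parity of $d$ is constant.

\begin{claim}\label{claim-parent}
If $y,z\in S$ are adjacent and lie in different classes, then $y^-$ exists and is adjacent to $z$, and $z^-$ exists and is adjacent to $y$.
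\end{claim}

By symmetry, we may assume that $y\in C_t$ and $z\in V(H_t)$ for some $t$. The class of $z$ is selected, so it is not in $F(y)$. Hence $z$ is not $y^-$, which means $z\notin V(P_y)$, and $z$ is not blocked by $P_y$.

Let the first neighbor of $z$ on $P_y$ be at position $j\leq d(y)$. Following $P_y$ to that vertex and then moving to $z$ gives a straight path of length $j+1$ in $H_t$. Thus $z\in C_t$ and $d(z)\leq j+1$. By Lemma~\ref{lemma-straight} and the choice of $S$, we have $j+1\equiv d(z)\equiv d(y)$. This rules out $j=d(y)$, so
\[
d(z)\leq j+1\leq d(y).
\]
Both vertices are now known to lie in $C_t$, so the same argument with their roles exchanged gives $d(y)\leq d(z)$. Therefore $j=d(y)-1$, which says that $y^-$ exists and is adjacent to $z$. The statement about $z^-$ follows in the same way. \hfill$\blacksquare$

Let $Q\subseteq S$ be a clique containing vertices $y$ and $z$ from different classes. The class of $y^-$ is not selected, so it contains no vertex of $Q$. By Claim~\ref{claim-parent}, $y^-$ is adjacent to every vertex of $Q$ outside $\cl(y)$.

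Suppose that some $y'\in Q\cap\cl(y)$ is not adjacent to $y^-$. Then $y^-zy'$ is a straight path of length $2$ from $\cl(y^-)$ to $\cl(y)$, while $y^-y$ is one of length $1$. This contradicts Lemma~\ref{lemma-straight}. So $Q\cup\{y^-\}$ is a larger clique, and $Q$ is not maximal.
\end{proof}

\section{Graphs with no odd hole}\label{sec-oddhole}

We find parity partitions inside the levels of a breadth-first search. Closing up a path through the earlier levels is a standard way to exploit the absence of odd holes; see, for example, Scott and Seymour \cite{ss}. To give many vertices a unique parent, we use random isolation in the manner of Valiant and Vazirani \cite{vv}.

\begin{lemma}\label{lemma-isolation}
Let $A$ and $W$ be disjoint vertex sets of a graph, and suppose that every vertex of $W$ has between $1$ and $\Delta$ neighbors in $A$. Then there is a set $A'\subseteq A$ such that at least $\frac{|W|}{2e\log_2(2\Delta)}$ vertices of $W$ have exactly one neighbor in $A'$.
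\end{lemma}

\begin{proof}
For some integer $j\geq1$, at least $|W|/\log_2(2\Delta)$ vertices of $W$ have a number of neighbors in $A$ that lies in $[2^{j-1},2^j)$. Put each vertex of $A$ into $A'$ independently with probability $\rho=2^{-j}$. A vertex with $d\in[2^{j-1},2^j)$ neighbors in $A$ has exactly one neighbor in $A'$ with probability
\[
d\rho(1-\rho)^{d-1}\geq\frac12(1-\rho)^{1/\rho-1}\geq\frac1{2e}.
\]
The lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Since $\phi$ is additive over components, it suffices to treat a connected graph $G$ of maximum degree at most $\Delta$. Fix a vertex of $G$, and let $W_k$ be the set of vertices at distance $k$ from it. We will find, for every $k$, a set $S_k\subseteq W_k$ that is free in $G$ and satisfies
\begin{equation}\label{eq-level-free}
|S_k|\geq\frac{|W_k|}{52e\log_2(2\Delta)}.
\end{equation}
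For $k\in\{0,1\}$, we may take $S_k=W_k$.

Let $k\geq2$. Apply Lemma~\ref{lemma-isolation} with $A=W_{k-1}$ and $W=W_k$. Let $H$ be the subgraph induced by the vertices of $W_k$ with exactly one neighbor in $A'$. Call that neighbor the \textit{parent} of the vertex, and partition $V(H)$ into classes according to parents.

We check that this is a parity partition. Let $p$ and $q$ be distinct classes, with parents $a$ and $b$. The set $W_0\cup\dots\cup W_{k-2}\cup\{a,b\}$ induces a connected graph. Fix an induced path $P_{ab}$ between $a$ and $b$ in it, and let $\pi(p,q)$ be the parity of its length.

Let $P$ be an induced path of $H$ from $p$ to $q$ with no interior vertex in $p\cup q$. The only neighbor of $a$ on $P$ is the end in $p$, and the only neighbor of $b$ on $P$ is the end in $q$. Interior vertices of $P_{ab}$ have no neighbors in $W_k$. So $V(P)\cup V(P_{ab})$ induces a cycle of length at least $4$. This cycle is even, because $G$ has no odd hole. Hence the length of $P$ is congruent to $\pi(p,q)$, as required.

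Let $S_k$ be the set given by Proposition~\ref{prop-parity}. It satisfies \eqref{eq-level-free}. A clique in $S_k$ that meets two classes is not maximal in $H$. A clique in $S_k$ that lies in one class can be extended by the parent of that class. So $S_k$ is free in $G$.

Every clique of $G$ lies in at most two consecutive levels. Therefore the union of the sets $S_k$ over even $k$ is free, and so is the union over odd $k$. The larger of the two shows that
\[
\phi(G)\geq\frac{n}{104e\log_2(2\Delta)}\geq\frac{n}{300\log_2(2\Delta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-coloring}]
The lower bound follows from Theorem~\ref{thm-construction} and the inequality $\chi_C(G)\geq n/\phi(G)$.

For the upper bound, let $G$ have no odd hole. Repeatedly remove a largest free set of the subgraph induced by the remaining vertices. By Observation~\ref{obs-induced}, each removed set is free in $G$. By Theorem~\ref{thm-upper}, it contains at least a $\frac{1}{300\log_2(2n)}$ fraction of the remaining vertices (and all of them if no edges remain). So the process ends after $O(\log^2n)$ rounds.
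\end{proof}

\section{Questions}\label{sec-questions}

\subsection{The remaining logarithmic factors}

The factor $\log\log n$ in Theorem~\ref{thm-construction} appears because each of the $L$ levels multiplies the size of the graph by a power of $L$. We do not know whether this cost is necessary.

\begin{question}
Does every perfect graph on $n$ vertices have a free set of size $\Omega\left(\frac{n\log\log n}{\log n}\right)$?
\end{question}

The gap in Corollary~\ref{cor-coloring} is wider, since covering the graph greedily costs another factor of $\log n$.

\begin{question}
Is $\chi_C(G)=O(\log n)$ for every perfect graph $G$ on $n$ vertices?
\end{question}

\subsection{Dependence on the clique number}

A perfect graph with clique number $\omega$ has an independent set of size at least $n/\omega$, and this set is free. The graphs of Section~\ref{sec-mainproof} have $\omega=L^{\Theta(L)}$, so they satisfy $\phi(G)=O\left(\frac{n\log\log\omega}{\log\omega}\right)$. This suggests trying to replace the maximum degree in Theorem~\ref{thm-upper} by the clique number.

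\begin{question}
Does every perfect graph on $n$ vertices with clique number $\omega\geq2$ have a free set of size $\Omega(n/\log\omega)$?
\end{question}

\appendix
\section{Appendix}\label{sec-appendix}

In both facts, $L\geq4$ and $u\geq L^6$.

\begin{fact}\label{fact1}
$L\exp(-2u/L^3)+\exp(-Lu)\leq\exp(-u/L^3)$.
\end{fact}

\begin{proof}
Since $Lu\geq 2u/L^3$, the left side is at most $(L+1)\exp(-2u/L^3)$. It remains to note that $L+1\leq\exp(L^3)\leq\exp(u/L^3)$.
\end{proof}

\begin{fact}\label{fact2}
If $D=L^{10}$, then $2^{L^5u}\,2^D\exp(-L^6u)<1$.
\end{fact}

\begin{proof}
We have $D\leq L^4u$, so the left side is at most $\exp\big((L^5+L^4-L^6)u\big)$. The exponent is negative because $L+1<L^2$.
\end{proof}

\end{document}
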